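\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{exm}[dfn]{Example}
\newtheorem{rmk}[dfn]{Remark}
\newtheorem{pbm}[dfn]{Problem}
\theoremstyle{plain}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{cor}[dfn]{Corollary}

\def\O{\mathcal{O}}
\def\P{\mathcal{P}}
\def\A{\mathcal{A}}
\def\E{\mathcal{E}}
\def\F{\mathcal{F}}
\def\H{\mathcal{H}}
\def\V{\mathcal{V}}
\def\W{\mathcal{W}}
\def\Cc{\mathcal{C}}
\def\Rr{\mathcal{R}}
\def\p{\mathfrak{p}}
\def\q{\mathfrak{q}}
\def\h{\mathfrak{h}}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\T{\mathbb{T}}
\def\bG{\bar{\Gamma}}
\def\Nrd{\mathrm{Nrd}}
\def\Prim{\mathrm{Prim}}
\def\vol{\mathrm{vol}}
\def\supp{\mathrm{supp}\,}
\def\dist{\mathrm{dist}}
\def\op{\mathrm{op}}
\def\out{\mathrm{out}}

\title[Classification of Bost-Connes-Marcolli systems]{Classification of Bost-Connes-Marcolli systems of central simple algebras}
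\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Bost-Connes $C^*$-algebra of a number field is known to determine the field.
We solve the corresponding classification problem for the non-abelian systems of Connes-Marcolli and Ha-Paugam type.
Let $B$ be a non-commutative central simple algebra over a number field, other than a totally definite quaternion algebra.
We show that the system of $B$ determines $B$ up to isomorphism, and that the Morita class of the $C^*$-algebra alone determines $B$ up to isomorphism or anti-isomorphism.
In particular, the $C^*$-algebra is a complete invariant for the Hilbert modular, quaternionic and $GL_n$-systems, and it can separate Galois conjugate Shimura curves.
The proof combines the primitive ideal space with the automorphic spectral gap in order to recover a Cartan subalgebra.
\end{abstract}

\maketitle

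\section{Introduction}
The system of Bost and Connes \cite{BC} comes from the action of $\Q_+^*$ on the finite ad\`eles, and it has been generalized in two directions.
One may replace $\Q$ by a number field, or one may replace $GL_1$ by a non-abelian group.
The second direction was opened by the $GL_2$-system of Connes and Marcolli \cite{CM}, and Ha and Paugam \cite{HP} extended it to Shimura varieties.
The basic examples come from a central simple algebra $B$ over a number field, whose units act on the product of a symmetric space with the finite ad\`eles of $B$.
We write $(A_B,\sigma_{t,B})$ for the resulting $C^*$-dynamical system.
This family contains the crossed products underlying the $GL_2$-system, the Hilbert modular systems, the systems of Shimura curves and the $GL_n$-systems.
The question that Cornelissen and Marcolli \cite{CoM} asked for number fields takes the following form here:
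\begin{pbm}\label{pbm}
Does $(A_B,\sigma_{t,B})$ determine $B$? How much of $B$ is remembered by the $C^*$-algebra $A_B$ alone?
\end{pbm}

For number fields the answer is known.
Takeishi \cite{T1} determined the primitive ideal space of the Bost-Connes algebra, extending the work of Laca and Raeburn \cite{LR}, and read off the narrow class number from it.
He then recovered the Dedekind zeta function \cite{T2}.
Kubota and Takeishi \cite{KT} reconstructed the underlying semigroup action from $K$-theory, and this action determines the field by \cite{CSLMS,CLMS}.
Bruce and Takeishi \cite{BT} proved an explicit rigidity theorem for the action of the multiplicative group on the finite ad\`eles.
These results rest on the commutativity of the acting group.
The work on non-abelian systems has concentrated on KMS-states and their factors \cite{CM,LLN,Ne,Sh}, and we know of no earlier classification theorem for them.

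In this paper we answer Problem~\ref{pbm} for all $B$ of degree at least two, except the totally definite quaternion algebras, whose symmetric space is a point.
By Theorem~\ref{main}, two systems are $\R$-equivariantly isomorphic if and only if the algebras are isomorphic.
If the $C^*$-algebras are merely Morita equivalent, then the algebras are isomorphic or anti-isomorphic.
Hence $A_B$ is a complete invariant for quaternion algebras and for matrix algebras (Corollary~\ref{complete}).
This goes beyond local information.
For instance, $A_B$ separates quaternion algebras which agree at every finite prime and define Galois conjugate Shimura curves (Example~\ref{examples}).

As in \cite{T1}, the starting point is the primitive ideal space (Proposition~\ref{prim}).
It singles out a type II$_\infty$ factor $M$ and a bimodule for every finite set of primes.
The bimodules come from extensions like those used in \cite{KT}, but we take no $K$-theory.
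Instead, we show that they are invariants up to weak equivalence (Proposition~\ref{transfer}), so that spectral gap inequalities pass from one algebra to the other.
In the spirit of Popa's spectral gap rigidity \cite{Po2}, this forces an isomorphism to preserve the Cartan subalgebra of $M$ (Theorem~\ref{cartan}).
Uniqueness theorems for Cartan subalgebras of compact actions were proved in \cite{OP,BIP}.
We do not know such a theorem for our groups, which are not finitely generated, and the ideal structure is what allows us to control all primes at once.
The last step is an orbit equivalence rigidity argument, for which we follow the method of Ioana \cite{Io}.

\section{Preliminary}
This section fixes the notation and prepares two tools: Popa's conjugacy criterion and a local spectral gap inequality.
A primed symbol always denotes the object attached to a second algebra $B'$, and never a commutant.

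\subsection{Definition of the systems}
Let $K$ be a number field and $\P$ its set of finite primes.
Throughout, $B$ is a central simple $K$-algebra of degree $n\geq 2$ which is not a totally definite quaternion algebra.
We write $B_v=B\otimes_K K_v$ and $B_f=B\otimes_K\mathbb{A}_{K,f}$.
The superscripts $0$ and $1$ indicate reduced trace zero and reduced norm one.
Fix a maximal order $\O$ of $B$. For a finite set $T\subset\P$, put
\[
B_T=\prod_{\p\in T}B_\p,\qquad G_T=B_T^*,\qquad U_T=\prod_{\p\in T}\O_\p^*,\qquad U_T^1=\prod_{\p\in T}\O_\p^1 .
\]
Let $\Gamma$ be the group of elements of $B^*$ whose reduced norm is totally positive, and put $Z=\Gamma\cap K$ and $\bG=\Gamma/Z$.
The group $\Gamma$ is exact, being linear \cite{GHW}.

For an infinite place $v$, let $H_v$ be the identity component of $B_v^*/K_v^*$.
Put $H=\prod_v H_v$, and let $H_0$ be the product of the non-compact factors.
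Our assumption on $B$ means that $H_0\neq 1$.
Let $D$ be the symmetric space of $H$, on which $H_0$ acts faithfully.
Since $\bG$ embeds in every $H_v$, the fixed points in $D$ of a non-trivial element of $\bG$ form a closed null set.
We let $\Gamma$ act on $B_f$ by left multiplication and put $\nu(\gamma)=|N_{K/\Q}(\Nrd\,\gamma)|$ for $\gamma\in B^*$.

\begin{dfn}
The Bost-Connes-Marcolli system of $B$ is given by
\[
A_B=C_0(D\times B_f)\rtimes_r\Gamma,\qquad \sigma_{t,B}(fu_\gamma)=\nu(\gamma)^{it}fu_\gamma .
\]
\end{dfn}

For $B=M_2(\Q)$, the space $D$ is the upper half plane and the algebra of \cite{CM} is a corner of $A_B$ (see \cite{LLN,Ne}).
We work with the whole crossed product rather than with a corner.

\begin{lem}\label{dense}
The group $\Gamma$ has dense image in $H\times B_f$, and hence in $H\times G_T$. The algebra $A_B$ is stable.
\end{lem}
\begin{proof}
Let $g$ lie in the identity component of $(B\otimes_\Q\R)^*$, let $b\in B$ and let $k\geq 1$ be an integer.
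The set $b+k\O$ is a translate of a lattice in $B\otimes_\Q\R$, so it contains elements $\gamma_t$ at bounded distance from $tg$ for all $t>0$.
As $t\to\infty$ we have $\gamma_t/t\to g$. Thus $\gamma_t\in\Gamma$ for large $t$, and its image in $H$ tends to that of $g$.
This proves the density.
Since $D$ is not compact, every compact subset of $D\times B_f$ is moved off itself by some element of $\Gamma$.
Hence $A_B$ is stable by \cite[Theorem 2.1]{HR}.
\end{proof}

\subsection{The fiber over the origin}\label{origin}
Restriction to $D\times\{0\}$ maps $A_B$ onto $N=C_0(D)\rtimes_r\Gamma$.
For $\chi\in\hat Z$, define a trace by $\tau_\chi(fu_\gamma)=\chi(\gamma)\int_Df$ if $\gamma\in Z$, and $\tau_\chi(fu_\gamma)=0$ otherwise.
Let $\pi_\chi$ be its GNS representation, and let $M_\chi$ be the weak closure of $\pi_\chi(N)$.
The algebra $\pi_\chi(N)$ is a reduced twisted crossed product of $C_0(D)$ by $\bG$, and
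\[
L^2(M_\chi)=\bigoplus_{\gamma\in\bG}L^2(D)u_\gamma=L^2(D)\otimes\ell^2(\bG).
\]
The action of $\bG$ on $D$ is ergodic and essentially free.
So $M_\chi$ is a type II$_\infty$ factor, and $L^\infty(D)$ is a Cartan subalgebra whose equivalence relation is the orbit relation of $\bG$ \cite{FM}.

For a character $\omega$ of $\Gamma$, let $\beta_\omega(fu_\gamma)=\omega(\gamma)fu_\gamma$.
Then $\tau_\chi\circ\beta_\omega=\tau_{\chi\cdot\omega|_Z}$.
The group $Z\cap[\Gamma,\Gamma]$ consists of $n$-th roots of unity, so the map $\omega\mapsto\omega|_Z$ is open, with image an open subgroup of $\hat Z$.

\begin{lem}\label{fibers}
The algebra $\pi_\chi(N)$ is simple and has a unique densely defined lower semicontinuous trace up to a scalar.
The map $\chi\mapsto\ker\pi_\chi$ is a homeomorphism of $\hat Z$ onto $\Prim N$.
\end{lem}
\begin{proof}
The action of $\bG$ on $D$ is minimal and topologically free, so $\pi_\chi(N)$ is simple by \cite{AS}, applied after stabilizing the twist.
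A trace restricts to a $\bG$-invariant Radon measure on $D$, which is $H$-invariant by Lemma~\ref{dense}.
It vanishes on $fu_\gamma$ for $\gamma\notin Z$, because the fixed set of $\gamma$ is null.

By the remarks on $\beta_\omega$, the function $\chi\mapsto\|\pi_\chi(x)\|$ is continuous for every $x$.
The regular representation is the direct integral of the $\pi_\chi$, so the maximum of this function is $\|x\|$.
Hence $N$ is a continuous field over $\hat Z$ with simple fibers $\pi_\chi(N)$.
\end{proof}

In particular, the center of the multiplier algebra of $N$ is $C^*(Z)=C(\hat Z)$.

\subsection{Conjugacy of Cartan subalgebras}
We use Popa's intertwining theorem in the following form.

\begin{thm}\label{Popa}{\rm (\cite[Theorem A.1]{Po1}, \cite[Theorems 2.3 and 2.5]{HV})}
Let $M$ be a semifinite factor with separable predual, and let $\A,\A'$ be Cartan subalgebras on which the trace is semifinite.
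Suppose that there are a finite projection $e\in\A$ and finitely many $x_i,y_i\in M\cap L^2(M)$ such that $\sum_i\|E_{\A'}(x_iay_i)\|_2^2$ is bounded away from zero on the unitaries $a$ of $\A e$.
Then there is a non-zero partial isometry $v\in M$ with $v^*v\in\A$, $vv^*\in\A'$ and $v\A v^*=\A'vv^*$.
\end{thm}

\subsection{Local spectral gap}\label{gapsec}
Let $\q$ be a prime at which $B$ splits. Put $L=B_\q^1\cong SL_n(K_\q)$ and
\[
\Lambda=\{\lambda\in B^1\ |\ \lambda\in\O_\p\mbox{ for all }\p\neq\q\}\subset\Gamma .
\]
This is a lattice in $H\times L$. By strong approximation \cite[Theorem 7.12]{PR}, it is dense in $H\times U_T^1$ whenever $\q\notin T$.

Fix $\chi\in\hat Z$.
Conjugation by $u_\lambda$ on $L^2(M_\chi)$ is the tensor product of the translation on $L^2(D)$ and a representation on $\ell^2(\bG)$.
The latter fixes $\delta_1$ and maps $\delta_\gamma$ to a scalar multiple of $\delta_{\lambda\gamma\lambda^{-1}}$.
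Combining it with left translation on $G_T$, we get a unitary representation $\rho$ of $\Lambda$ on
\[
\V=\bigoplus_{T}L^2(G_T)\otimes\ell^2(\bG),
\]
where $T$ runs through the finite subsets of $\P\setminus\{\q\}$.
We give $H$ a left invariant Riemannian metric.
The next statement is a vector valued local spectral gap in the sense of \cite{BIS}.
The idea of deriving such an inequality from a gap on a quotient of finite volume appears in \cite{GMP}.

\begin{prop}\label{gap}
The space $\V^\Lambda$ of fixed vectors is spanned by the $\zeta\otimes\delta_1$ with $\zeta\in L^2(G_T)$ left $U_T^1$-invariant.
For every ball $\Omega\subset H$ there are a finite set $F\subset\Lambda$ and $C>0$ such that
\[
\int_\Omega\|\eta(x)-\bar\eta\|^2dx\leq C\sum_{\lambda\in F}\int_{\Omega\cap\lambda\Omega}\|\rho(\lambda)\eta(\lambda^{-1}x)-\eta(x)\|^2dx
\]
for all $\eta\in L^2(\Omega;\V)$, where $\bar\eta$ is the projection of the mean value of $\eta$ to $\V^\Lambda$.
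\end{prop}
\begin{proof}
Let $\W$ be the space of functions $\Phi:H\times L\to\V$ which satisfy $\Phi(\lambda x,\lambda g)=\rho(\lambda)\Phi(x,g)$ and are square integrable modulo $\Lambda$.
The group $L$ acts on $\W$ by right translations $\varpi$.
Let $\W_0$ be the orthogonal complement of the constant functions with the values $\zeta\otimes\delta_1$ described above.
We claim that $\W_0$ has no almost invariant vectors. This will also prove the first assertion.

As a representation of $\Lambda$, the space $L^2(G_T)\otimes\delta_1$ is a multiple of $L^2(U_T^1)$.
So the corresponding part of $\W$ is a multiple of $L^2(\Lambda\backslash(H\times L\times U_T^1))$, which embeds in $L^2(B^1\backslash B^1(\mathbb{A}_K))$.
On the orthogonal complement of the constants in the last space, $L$ has no almost invariant vectors.
This is property $(\tau)$ \cite{Cl} together with strong approximation.

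Almost invariant vectors in the remaining part of $\W$ would give, by taking squared norms, almost $L$-invariant probability measures on
$\Lambda\backslash(H\times L\times(\bG\setminus\{1\}))$.
This space maps equivariantly to the projective space $\mathbb{P}(B_\q^0)$ by $(x,g,\gamma)\mapsto[g^{-1}\gamma^0g]$, where $\gamma^0$ is the trace zero part of $\gamma$.
In the limit we would get an $L$-invariant probability measure on $\mathbb{P}(B^0_\q)$.
Since $B_\q^0$ is a non-trivial irreducible representation of $L$, this contradicts Furstenberg's lemma \cite[Section 3.2]{Zi}.
The claim follows.

Taking convolution powers, we find for each $\varepsilon>0$ a compactly supported probability density $\mu$ on $L$ with $\|\varpi(\mu)|_{\W_0}\|\leq\varepsilon$.
Let $2r$ be the radius of $\Omega$, and let $\Omega^-$ and $\Omega^+$ be the concentric balls of radii $r$ and $3r$.
Give $L_0=\O_\q^1$ measure one.
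For $\eta\in L^2(\Omega^+;\V)$, extended by zero, put
\[
\eta^\sharp(x,g)=\sum_{\lambda\in\Lambda}1_{L_0}(\lambda^{-1}g)\rho(\lambda)\eta(\lambda^{-1}x).
\]
Unfolding gives $\|\eta^\sharp\|^2\leq C_0\|\eta\|^2$, where $C_0$ is the number of $\lambda\in\Lambda\cap L_0$ such that $\lambda\Omega^+$ meets $\Omega^+$.
It also gives
\[
\langle\varpi(\mu)\eta_1^\sharp,\eta_2^\sharp\rangle=\sum_{\lambda}c_\lambda\int_H\langle\rho(\lambda)\eta_1(\lambda^{-1}x),\eta_2(x)\rangle dx,
\]
where $c_\lambda=\int_{L_0}\int_L\mu(l)1_{L_0}(\lambda^{-1}gl)\,dl\,dg\in[0,1]$.
Only finitely many $\lambda$ have both $c_\lambda>0$ and $\lambda\Omega^+\cap\Omega^+\neq\emptyset$. Let $F$ be their set.

Let $b=\vol(\Omega^-)$ and let $b_0$ be the covolume of $\Lambda$.
For $x\in\Omega$, let $\Omega_x$ be the ball of radius $r$ around $x$.
If $\lambda\Omega^-$ meets $\Omega_x$, then $x\in\lambda\Omega$.
Applying the above to a trivial subrepresentation of $\rho$, we get
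\[
\sum_\lambda c_\lambda1_{\lambda\Omega}(x)\geq b^{-1}\sum_\lambda c_\lambda\vol(\lambda\Omega^-\cap\Omega_x)
=b^{-1}\langle\varpi(\mu)1_{\Omega^-}^\sharp,1_{\Omega_x}^\sharp\rangle\geq b/b_0-\varepsilon C_0 .
\]
Now let $\eta\in L^2(\Omega;\V)$. We may assume that $\bar\eta=0$, so that $\eta^\sharp\in\W_0$. Expanding the square,
\[
\sum_{\lambda\in F}c_\lambda\int_{\Omega\cap\lambda\Omega}\|\rho(\lambda)\eta(\lambda^{-1}x)-\eta(x)\|^2dx\geq(b/b_0-3\varepsilon C_0)\|\eta\|^2 .
\]
Since $b$, $b_0$ and $C_0$ do not depend on $\mu$, a small $\varepsilon$ finishes the proof.
\end{proof}

\section{Primitive ideals and bimodules}
We now determine the primitive ideals of $A=A_B$ and use them to produce bimodules which every isomorphism has to respect.

\subsection{The primitive ideals}
Let $\Rr$ be the product over $\p\in\P$ of the lattices of left ideals of $B_\p$. For $R\in\Rr$, put
\[
X_R=D\times\{m\in B_f\ |\ m_\p\in R_\p\mbox{ for all }\p\},
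\]
and let $P_R$ be the kernel of $A\to C_0(X_R)\rtimes_r\Gamma$. Thus $A/P_0=N$.
For $\chi\in\hat Z$, let $P_\chi$ be the preimage of $\ker\pi_\chi$ in $A$.

\begin{prop}\label{prim}{\rm (cf.~\cite{LR,T1})}
The primitive ideals of $A$ are the $P_R$ with $R\neq0$ and the $P_\chi$ with $\chi\in\hat Z$. The $P_\chi$ are the maximal ideals.
\end{prop}
\begin{proof}
By Lemma~\ref{dense}, the orbit closure of $(d,m)$ is $X_R$ with $R_\p=B_\p m_\p$, and every $R$ occurs.
If $P$ is primitive, then $P\cap C_0(D\times B_f)$ is the ideal of an orbit closure $X_R$.
Exactness of $\Gamma$ gives $P\supset P_R$.
If $R=0$, we apply Lemma~\ref{fibers}.

Let $R\neq0$. A non-trivial element of $Z$ fixes only $D\times\{0\}$, and the other non-trivial elements of $\Gamma$ have nowhere dense fixed sets in $D$.
So the action on $X_R$ is topologically free, and $P=P_R$ by \cite{AS}.
For the same reason, $P_R$ is the kernel of the irreducible representation on a free dense orbit in $X_R$.
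It is not maximal, as $P_R\subsetneq P_0$.
\end{proof}

For a finite non-empty set $T\subset\P$, put
\[
A_T=C_0(D\times B_T)\rtimes_r\Gamma,\qquad I_T=C_0(D\times G_T)\rtimes_r\Gamma .
\]
Then $I_T$ is an ideal of $A_T$, and there are quotient maps $A\to A_T\to N$.

\begin{cor}\label{strata}
Let $\theta:A_B\to A_{B'}$ be an isomorphism.
There is a bijection $\P\to\P'$, which we use to identify the two sets, such that $\theta$ descends to isomorphisms $\theta_0:N\to N'$ and $\theta_T:A_T\to A'_T$, with $\theta_T(I_T)=I_T'$.
\end{cor}
\begin{proof}
The ideal $P_0$ is the intersection of the maximal ideals, so $\theta(P_0)=P_0'$.
The primitive ideals not containing $P_0$ are the $P_R$ with $R\neq 0$. Hence $\theta$ induces a lattice isomorphism $\Rr\to\Rr'$.
For $T\subset\P$, define $R(T)_\p$ to be $B_\p$ if $\p\in T$ and $0$ otherwise.
The $R(T)$ are exactly the elements of $\Rr$ with a unique complement.
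So we get an isomorphism of the Boolean algebras of subsets, and it comes from a bijection $\P\to\P'$.
For finite $T$ we have $A_T=A/P_{R(T)}$.
The union of the $X_R$ with $R<R(T)$ is $D\times(B_T\setminus G_T)$.
By exactness, $I_T$ is therefore the intersection of the ideals $P_R/P_{R(T)}$ with $R<R(T)$.
\end{proof}

\subsection{Bimodules attached to finite sets of primes}
For $\chi\in\hat Z$ and a finite non-empty $T\subset\P$, we make
\[
\E_{T,\chi}=L^2(G_T;L^2(M_\chi))
\]
a bimodule over $N$ by
\[
(fu_\gamma\cdot\xi)(g)=\pi_\chi(fu_\gamma)\,\xi(\gamma^{-1}g),\qquad(\xi\cdot y)(g)=\xi(g)\,\pi_\chi(y).
\]
Two $N$-bimodules are {\it weakly equivalent} if they give the same seminorm on the algebraic tensor product $N\odot N^{\op}$.

\begin{prop}\label{transfer}
Let $\theta:A_B\to A_{B'}$ be an isomorphism, and let $\theta(P_\chi)=P'_{\chi'}$.
If we identify $N$ and $N'$ by $\theta_0$, then $\E_{T,\chi}$ and $\E'_{T,\chi'}$ are weakly equivalent for every finite non-empty $T$.
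\end{prop}
\begin{proof}
The group $\Gamma$ acts freely on $D\times G_T$, and the invariant Radon measure is unique up to a scalar by Lemma~\ref{dense}.
So $I_T$ has a unique densely defined lower semicontinuous trace up to a scalar.
Let $\H_T=L^2(D\times G_T)\otimes\ell^2(\Gamma)$ be its GNS space, which is a bimodule over the multiplier algebra $\mathcal{M}(A_T)$.
After rescaling, $\theta_T$ induces a unitary $\H_T\to\H'_T$ which intertwines these bimodule structures.

Let $s:N\to\mathcal{M}(A_T)$ be the natural inclusion and let $q:\mathcal{M}(A_T)\to\mathcal{M}(N)$ be the restriction to the origin.
Put $s_1=\theta_T^{-1}s'\theta_0$. Then $qs=qs_1=\mathrm{id}_N$.
As $N$-bimodules, $\H_T$ and $\H'_T$ are thus the same space $\H_T$, with $N$ acting through $s$ and through $s_1$ respectively.
We first compare these two actions.

Let $r_k$ be the unitary of $\H_T$ given by translation by the central element $k!\in G_T$.
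It commutes with the left and right actions of $s(N)$. We claim that
\begin{equation}\label{deep}
\|y\cdot r_k\xi\|\to0,\qquad\|r_k\xi\cdot y\|\to0\qquad(\xi\in\H_T,\ y\in\ker q).
\end{equation}
We may assume that $\xi$ is a finite sum $\sum\xi_\gamma u_\gamma$ with $\xi_\gamma\in C_c(D\times G_T)$.
Then there are $h\in C_c(D)$ and a compact open subgroup $Y\subset B_T$ such that, with $e_k=1_{k!Y}$, the vector $r_k\xi$ is fixed by $h\otimes e_k$ on both sides.
The element $y(h\otimes e_1)$ lies in the kernel of $A_T\to N$, which is $C_0(D\times(B_T\setminus\{0\}))\rtimes_r\Gamma$ by exactness.
Every $j$ in this ideal satisfies $\|je_k\|\to0$ and $\|e_kj\|\to0$.
Hence $\|y(h\otimes e_k)\|\to0$, and likewise $\|(h\otimes e_k)y\|\to0$. This proves (\ref{deep}).

It follows that
\[
\|s_1(x)(r_k\xi)s_1(y)-r_k(s(x)\xi s(y))\|\to0\qquad(x,y\in N).
\]
So for $w\in N\odot N^{\op}$ we have $\|w\|_{\H_T}\leq\|w\|_{\H'_T}$. By symmetry, equality holds.

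Finally, $\H_T$ is the direct integral of the $\E_{T,\chi}$ over $\chi\in\hat Z$.
For a character $\omega$ of $\Gamma$, the norm of $w$ on $\E_{T,\chi\cdot\omega|_Z}$ equals that of $(\beta_\omega\otimes\beta_\omega)(w)$ on $\E_{T,\chi}$.
As in Lemma~\ref{fibers}, the norm of $w$ on $\E_{T,\chi}$ is therefore continuous in $\chi$. Hence
\[
\|w\|_{\E_{T,\chi}}=\inf\{\|w(1\otimes f)\|_{\H_T}\ |\ f\in C(\hat Z),\ 0\leq f\leq1,\ f(\chi)=1\}.
\]
By Lemma~\ref{fibers}, $\theta_0$ carries $C(\hat Z)$ onto $C(\hat Z')$ and evaluation at $\chi$ to evaluation at $\chi'$. The proposition follows.
\end{proof}

\begin{rmk}\label{ineq}
Weak equivalence passes to multipliers.
So let $w_0,\dots,w_m$ be finite sums of operators $\eta\mapsto x\eta y$ with $x,y$ in the unitization of $N$.
Then the inequality $\|w_0\eta\|^2\leq\sum_{j\geq1}\|w_j\eta\|^2$ holds for all $\eta\in\E_{T,\chi}$ if and only if it holds for all $\eta\in\E'_{T,\chi'}$.
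This is the only way in which we use Proposition~\ref{transfer}.
\end{rmk}

\section{Extraction of the Cartan subalgebra}\label{cartansec}
Fix an isomorphism $\theta:A_B\to A_{B'}$ and characters $\chi,\chi'$ with $\theta(P_\chi)=P'_{\chi'}$.
We identify $N$ with $N'$.
By the uniqueness of the trace in Lemma~\ref{fibers}, we can then identify $M_\chi$ with $M'_{\chi'}$, and $\pi_\chi$ with $\pi'_{\chi'}$.
We denote these by $M$ and $\pi$, and we drop $\chi,\chi'$ from the notation of the bimodules.
The factor $M$ has two Cartan subalgebras, $\A=L^\infty(D)$ and $\A'=L^\infty(D')$.
Our goal is the following theorem.

\begin{thm}\label{cartan}
There is a non-zero partial isometry $v\in M$ such that $v^*v\in\A$, $vv^*\in\A'$ and $v\A v^*=\A'vv^*$.
\end{thm}

For $\Cc\subset\bG'$, let $p_\Cc$ be the projection of $L^2(M)$ onto $\bigoplus_{\gamma\in\Cc}L^2(D')u'_\gamma$.
It also acts pointwise on $\E'_T$, and we call $p_{\{\gamma\}}\eta$ the {\it $\gamma$-component} of $\eta$.
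We will show that the unit ball of $\A$ is concentrated on an ad\`elically bounded subset of $\bG'$.
Both halves of the argument use the next lemma, once for $B$ and once for $B'$.
In its statement, $\zeta\in L^2(G_T)$ is regarded as the function $g\mapsto\zeta(g)1\in M$.
It becomes a vector of $\E_T$ after multiplication by a bounded compactly supported function on $D$.

\begin{lem}\label{central}
Let $\q$ and $\Lambda$ be as in {\rm Section~\ref{gapsec}}, and let $\Omega_0\subset D$ be compact.
There are $C>0$ and a finite set $\F$ of contractions of the form $fu_\lambda$, with $f\in C_c(D)$ and $\lambda\in\Lambda$, which have the following property.
Put $Q(\eta)=(\sum_{x\in\F}\|x\eta-\eta x\|^2)^{1/2}$.
For every $T\not\ni\q$ and $\eta\in\E_T$ there is a left $U_T^1$-invariant $\zeta\in L^2(G_T)$ such that
\[
\|1_{\Omega_0}(\eta-\zeta)\|+\|(\eta-\zeta)1_{\Omega_0}\|\leq C\,Q(\eta).
\]
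\end{lem}
\begin{proof}
Choose $f_1\in C_c(D,[0,1])$ equal to $1$ on $\Omega_0$.
Choose a ball $\Omega\subset H$ containing the preimage of $\supp f_1$, and $f_2\in C_c(D,[0,1])$ equal to $1$ on the image of $\Omega$.
With $F$ as in Proposition~\ref{gap}, put $\F=\{f_1,f_2\}\cup\{f_2u_\lambda\ |\ \lambda\in F\}$.
We view $\eta$ as a function on $D$, and hence on $H$, with values in $L^2(G_T)\otimes\ell^2(\bG)$. Since
\[
\|f_2(u_\lambda\eta u_\lambda^*-\eta)\|\leq\|f_2u_\lambda\eta-\eta f_2u_\lambda\|+\|\eta f_2-f_2\eta\|,
\]
Proposition~\ref{gap} gives $\zeta$ with $\|f_1(\eta-\zeta)\|\leq C_1Q(\eta)$, where $C_1$ is independent of $T$ and $\eta$.
Moreover, $\|(\eta-\zeta)f_1\|\leq\|\eta f_1-f_1\eta\|+\|f_1(\eta-\zeta)\|$.
\end{proof}

\subsection{Finitely many primes}
Let $S\subset\P$ be finite and non-empty.
We call $\Cc\subset\bG'$ {\it $S$-bounded} if it has relatively compact image in the quotient $\bar G'_S$ of $G'_S$ by its center.
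A family of vectors is {\it $S$-tight} if for every $\varepsilon>0$ there is an $S$-bounded $\Cc$ such that $\|(1-p_\Cc)\xi\|\leq\varepsilon$ for all its members $\xi$.
Multiplication on either side by an element of $\A'$, or by some $u'_\gamma$, preserves $S$-tightness.

\begin{prop}\label{finite}
For every $\xi\in L^2(M)$, the family $\{\xi a\ |\ a\in\A,\ \|a\|\leq1\}$ is $S$-tight.
\end{prop}
\begin{proof}
We begin by finding a non-zero $C_0(D)$-central vector in $\E'_S$.
Choose $\q\notin S$ at which $B$ splits and a non-zero $f\in C_c(D,[0,1])$.
Apply Lemma~\ref{central} to $B$, with $\Omega_0=\supp f$.
The vector $f\zeta f$ commutes with $C_0(D)$.
So for every unitary $u$ in the unitization of $C_0(D)$ we have
\begin{equation}\label{unif}
\|u(f\eta f)-(f\eta f)u\|\leq2C\,Q(\eta)\qquad(\eta\in\E_S).
\end{equation}
By Remark~\ref{ineq}, the same holds for $\eta\in\E'_S$.
Next, let $h\in C_c(D)$ be equal to $1$ on a large compact set.
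Since $\Lambda\subset U_S$, the vector $\eta=1_{U_S}\otimes h\in\E_S$ satisfies $Q(\eta)=0$ and $f\eta f\neq0$.
Thus the inequality $\|f\eta f\|\leq2C\,Q(\eta)$ fails on $\E_S$, and hence it fails for some $\eta\in\E'_S$.
For this $\eta$, let $\eta_0$ be the vector of minimal norm in the closed convex hull of the vectors $u(f\eta f)u^*$.
It is non-zero by (\ref{unif}), and $a\eta_0=\eta_0a$ for all $a\in C_0(D)$.

Given $\delta>0$, choose $\eta_1$ with $\|\eta_0-\eta_1\|<\delta$ which is supported in a compact set $Y\subset G'_S$ and whose components vanish outside a finite set $\Phi\subset\bG'$.
Let $\bar Y$ be the image of $Y$ in $\bar G'_S$, and let $\Cc$ be the $S$-bounded set of elements of $\bG'$ which map into $\bar Y\bar Y^{-1}\Phi$.
For $x\in N$, the vector $\eta_1x$ is supported in $Y$.
The $\gamma$-component of $x\eta_1$ is supported in the preimage of $\gamma\Phi^{-1}\bar Y$, which misses $Y$ if $\gamma\notin\Cc$.
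Therefore $(1-p_\Cc)(x\eta_1)$ and $(1-p_\Cc)(\eta_1x)$ are orthogonal.
For a contraction $a\in C_0(D)$, this gives
\[
\|(1-p_\Cc)(\eta_0a)\|\leq\delta+\|a\eta_1-\eta_1a\|\leq3\delta .
\]
Pair $\eta_0$ with a suitable function in $L^2(G'_S)$ and use Kaplansky's density theorem.
We find that the space $\mathcal{K}$ of those $\xi\in L^2(M)$ for which the proposition holds is non-zero.

It remains to show that $\mathcal{K}=L^2(M)$ (cf.~\cite[Section 2]{Va}).
The space $\mathcal{K}$ is closed, and it is invariant under left multiplication by $\A'$ and the $u'_\gamma$.
So $\mathcal{K}=L^2(M)e_0$ for a projection $e_0\in M$.
It is also invariant under right multiplication by $\A$, so $e_0\in\A$.
Let $e\leq e_0$ be a finite projection in $\A$, and let $\gamma\in\Gamma$.
Given $\delta>0$, choose a finite sum $y$ of elements of the spaces $\A'u'_{\gamma'}$ with $\|e(u_\gamma-y)\|_2<\delta$.
For contractions $a\in\A$ we have $\|eau_\gamma-eay\|_2<\delta$, and the family $\{eay\}$ is $S$-tight.
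Hence $\{eau_\gamma\}$ is $S$-tight. As $u_\gamma$ normalizes $\A$, this means that $eu_\gamma\in\mathcal{K}$.
Thus $e_0$ is $\Gamma$-invariant, and $e_0=1$ by ergodicity.
\end{proof}

\subsection{The remaining primes}
For any $T\subset\P$, let $\bG'(T)$ be the subgroup of classes of those $\gamma\in\Gamma'$ which lie in $K'^*_\p\O'^*_\p$ for every $\p\in T$.

\begin{lem}\label{angle}
Let $T$ be a finite set of primes at which $B'$ splits, and let $\gamma\in\Gamma'$ have its class outside $\bG'(T)$.
If $\zeta_1,\zeta_2\in L^2(G'_T)$ are left invariant under $U'^1_T$ and $\gamma U'^1_T\gamma^{-1}$ respectively, then $\|\zeta_1\|\leq3\|\zeta_1-\zeta_2\|$.
The same holds for Hilbert space valued functions.
\end{lem}
\begin{proof}
Choose $\p\in T$ with $\gamma\notin K'^*_\p\O'^*_\p$, and let $k$ be the cardinality of the residue field.
By the Cartan decomposition, there is a copy of $SL_2(K'_\p)$ in $G'_T$ which meets the two groups in the stabilizers of two vertices of its tree, at some distance $a\geq1$.
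As a representation of this subgroup, $L^2(G'_T)$ is a multiple of the regular one.
The product of the projections onto the fixed vectors of the two stabilizers therefore has the norm of the average over spheres of radius $a$ in the $(k+1)$-regular tree.
By \cite[Chapter II]{FN}, this norm is
\[
\Bigl(1+a\,\frac{k-1}{k+1}\Bigr)k^{-a/2}\leq\frac{2\sqrt2}{3}.
\]
Hence $\|\zeta_1-\zeta_2\|^2\geq(1-\frac89)\|\zeta_1\|^2$.
\end{proof}

\begin{prop}\label{tail}
Let $f\in C_c(D',[0,1])$ and $\varepsilon>0$. There is a finite non-empty set $S\subset\P$ such that
\[
\|(1-p_{\bG'(\P\setminus S)})(faf)\|_2\leq\varepsilon\qquad\mbox{for all }a\in\A\mbox{ with }\|a\|\leq1 .
\]
\end{prop}
\begin{proof}
Choose a prime $\q$ at which $B'$ splits, and apply Lemma~\ref{central} to $B'$, with $\Omega_0=\supp f$.
We obtain $\F$, $C$ and $Q$.
Let $T\not\ni\q$ be a finite non-empty set of primes at which $B'$ splits.
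Let $a\in C_0(D)$ be a contraction and put $w=faf\in N$.
Let $w^{\out}\in N$ be the difference between $w$ and its conditional expectation onto the crossed product of $C_0(D')$ by the preimage of $\bG'(T)$ in $\Gamma'$.
Then $\|w^{\out}\|\leq2$ and $\pi(w^{\out})=(1-p_{\bG'(T)})\pi(w)$.

Take $\eta\in\E'_T$, and let $\zeta$ be given by Lemma~\ref{central}.
As functions on $G'_T$, the $\gamma$-components of $\zeta w$ and $w\zeta$ are left invariant under $U'^1_T$ and $\gamma U'^1_T\gamma^{-1}$ respectively.
Applying Lemma~\ref{angle} to the components outside $\bG'(T)$, we get
\[
\|\zeta w^{\out}\|\leq3\|w\zeta-\zeta w\|\leq3\|w\eta-\eta w\|+3C\,Q(\eta).
\]
Since $\|(\eta-\zeta)w^{\out}\|\leq2C\,Q(\eta)$, it follows that
\begin{equation}\label{key}
\|\eta w^{\out}\|^2\leq18\|w\eta-\eta w\|^2+50C^2Q(\eta)^2 .
\end{equation}
By Remark~\ref{ineq}, (\ref{key}) also holds for all $\eta\in\E_T$. Note that $C$ and $\F$ do not depend on $T$ or $a$.

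Choose $h\in C_c(D')$ with $hx=xh=x$ for all $x\in\F\cup\{f\}$, and let $\delta>0$.
Approximate each $x\in\F\cup\{f\}$ in norm within $\delta$ by a contraction $x_1$ in the algebraic crossed product of $C_0(D)$ by $\Gamma$.
Only finitely many elements of $\Gamma$ occur in the $x_1$.
So there is a finite set $S$, containing $\q$ and the primes where $B'$ ramifies, such that all these elements lie in $\O_\p^*$ for $\p\notin S$.

Let $T$ be disjoint from $S$, and give $U_T$ measure one.
For $y\in L^2(M)$, write $[y]=1_{U_T}\otimes y\in\E_T$.
We have $[y]x=[y\pi(x)]$ for all $x\in N$.
We also have $x[y]=[\pi(x)y]$ for all $x$ in the subalgebra $N_T$ spanned by the $C_0(D)u_\gamma$ with $\gamma\in\Gamma\cap U_T$.
Each $x\in\F$ is within $\delta$ of $N_T$, and $w$ is within $2\delta$ of $f_1af_1\in N_T$.
All of these elements are fixed by $h$ on both sides. Hence $\eta=[h]$ satisfies
\[
Q(\eta)\leq2\delta|\F|^{1/2}\|h\|_2,\qquad\|w\eta-\eta w\|\leq4\delta\|h\|_2,\qquad\|\eta w^{\out}\|=\|\pi(w^{\out})\|_2 .
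\]
If $\delta$ was chosen small enough, then (\ref{key}) gives $\|(1-p_{\bG'(T)})(faf)\|_2\leq\varepsilon$ for all such $T$ and $a$.
Let $T$ increase to $\P\setminus S$, and pass from $C_0(D)$ to $\A$ by Kaplansky's density theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cartan}]
Take a non-zero finite projection $e\in\A$ and put $\varepsilon=\|e\|_2/5$.
Choose $f\in C_c(D',[0,1])$ with $\|(1-f)e\|_2\leq\varepsilon$.For every unitary $a$ of $\A e$ we have $\|faf-a\|_2\leq2\varepsilon$, so $\|faf\|_2\geq3\varepsilon$.
Let $S$ be given by Proposition~\ref{tail}.
By Proposition~\ref{finite}, there is an $S$-bounded set $\Cc$ with $\|(1-p_\Cc)(faf)\|_2\leq\varepsilon$ for all these $a$.
The $\gamma$-component of $faf$ vanishes unless $\gamma\,\supp f$ meets $\supp f$.
Let $\Cc_1$ be the set of $\gamma\in\Cc\cap\bG'(\P\setminus S)$ for which these two sets meet.
Then $\Cc_1$ is bounded in the ad\`elic points of $PGL_1(B')$, and hence it is finite. We have
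\[
\sum_{\gamma\in\Cc_1}\|E_{\A'}(fafu'^*_\gamma)\|_2^2=\|p_{\Cc_1}(faf)\|_2^2\geq\varepsilon^2
\]
for all unitaries $a$ of $\A e$. So Theorem~\ref{Popa} applies.
\end{proof}

\section{The classification}
We are ready for the main theorem.

\begin{thm}\label{main}
Let $B,B'$ be central simple algebras of degree at least two over number fields $K,K'$, and suppose that neither is a totally definite quaternion algebra.
\begin{enumerate}
\item If $A_B$ and $A_{B'}$ are Morita equivalent, then the rings $B$ and $B'$ are isomorphic or anti-isomorphic. In particular, $K\cong K'$.
\item The systems $(A_B,\sigma_{t,B})$ and $(A_{B'},\sigma_{t,B'})$ are $\R$-equivariantly isomorphic if and only if the rings $B$ and $B'$ are isomorphic.
\end{enumerate}
\end{thm}

By Lemma~\ref{dense}, Morita equivalence of these algebras implies isomorphism. So we keep the setting of Section~\ref{cartansec}.
By \cite{FM}, the partial isometry $v$ of Theorem~\ref{cartan} induces an isomorphism $\varphi:D_0\to D_0'$ between non-null subsets of $D$ and $D'$ which matches the orbit relations of $\bG$ and $\bG'$.
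Choose a measurable map $s:D\to\bG$ with $s(d)d\in D_0$ and $s|_{D_0}=1$.
Extend $\varphi$ to $D$ by $\varphi(d)=\varphi(s(d)d)$, and pull it back to $H$.
We obtain a map $\varphi:H\to D'$, under which null sets have null preimages, and a cocycle $c:\bG\times H\to\bG'$ with
\[
\varphi(\gamma x)=c(\gamma,x)\varphi(x)\quad\mbox{almost everywhere.}
\]
The next two lemmas turn $c$ into a map of rings.
In the first one we compare $c$ with its small right translates, as in \cite{Io}.

\begin{lem}\label{local}
There are a non-null bounded set $W\subset H$, a neighborhood $V$ of $1$ in $H$ and a map $\alpha:\bG\cap V\to\bG'$ such that
$\vol(W\cap g^{-1}W)>\frac34\vol(W)$ for $g\in V$, and $c(\gamma,x)=\alpha(\gamma)$ for almost all $x\in W\cap\gamma^{-1}W$.
Moreover, $\alpha(\gamma_1\gamma_2)=\alpha(\gamma_1)\alpha(\gamma_2)$ whenever $\gamma_1,\gamma_2,\gamma_1\gamma_2\in\bG\cap V$.
\end{lem}
\begin{proof}
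Fix a ball $\Omega\subset H$, and let $F$ be as in Proposition~\ref{gap}.
For $t\in H$, put $r_t(x)=\dist(\varphi(x),\varphi(xt))$.
As $t\to1$, the measure of the set of $x\in\Omega$ with $c(\lambda,xt)\neq c(\lambda,x)$ for some $\lambda\in F$ tends to zero.
Outside this set, $r_t(\lambda x)=r_t(x)$ for all $\lambda\in F$.
Let $m_t(y)$ be the proportion of $\Omega$ on which $r_t\leq y$.
Proposition~\ref{gap}, applied to the indicator function of this subset, shows that $m_t(y)(1-m_t(y))\to0$ as $t\to1$, uniformly in $y$.
So there is a ball $V_1$ around $1$ such that, for $t\in V_1$, the function $r_t$ equals its median $r(t)$ on at least $99\%$ of $\Omega$.
By Fubini's theorem, the set $W_1$ of those $x\in\Omega$ for which $r_t(x)=r(t)$ on at least $90\%$ of $V_1$ is non-null.

For $\gamma'\in\bG'\setminus\{1\}$, the pairs $(y_1,y_2)\in D'\times D'$ with $\dist(y_1,\gamma'y_2)=\dist(y_1,y_2)$ form a null set, because the squared distance is real analytic.
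We have
\[
r_t(\gamma x)=\dist\bigl(\varphi(x),c(\gamma,x)^{-1}c(\gamma,xt)\varphi(xt)\bigr).
\]
Hence, for almost all $(x,t)$, the equality $r_t(\gamma x)=r_t(x)$ implies $c(\gamma,xt)=c(\gamma,x)$.
It follows that for almost all $x\in W_1\cap\gamma^{-1}W_1$, the function $c(\gamma,\cdot)$ equals $c(\gamma,x)$ on at least $80\%$ of $xV_1$.

Choose a non-null $W\subset W_1$ of such small diameter that $\vol(xV_1\cap yV_1)\geq\frac12\vol(V_1)$ for all $x,y\in W$.
Then $c(\gamma,\cdot)$ is almost everywhere constant on $W\cap\gamma^{-1}W$.
The neighborhood $V$ exists by continuity of translations, and we define $\alpha(\gamma)$ to be this constant.
For $\gamma_1,\gamma_2$ as in the statement, $W\cap\gamma_2^{-1}W\cap(\gamma_1\gamma_2)^{-1}W$ is non-null.
So the cocycle identity gives the last assertion.
\end{proof}

\begin{lem}\label{ring}
There is an injective ring homomorphism or anti-homomorphism $\psi:B\to B'$ with the following property.
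For all $\gamma\in\Gamma$ whose class is close to $1$ in $H$, the element $\alpha(\gamma)$ equals $\psi(\gamma)$ in the first case, and $\psi(\gamma)^{-1}$ in the second, modulo $K'^*$.
\end{lem}
\begin{proof}
Let $\gamma_j\to1$ in $H$, with $\gamma_j\in\bG$. Then $\varphi(\gamma_j\,\cdot)\to\varphi$ in measure on $W$.
So every subsequence has a further subsequence along which $\alpha(\gamma_j)y\to y$ for all $y$ in a non-null subset of $D'$.
An isometry fixing a non-null set is trivial, and hence $\alpha(\gamma_j)\to1$ in $H_0'$.
Since $\bG$ is dense in $H$, the map $\alpha$ extends near $1$ to a continuous local homomorphism from $H$ to $H_0'$.
It satisfies $\varphi(gx)=\alpha(g)\varphi(x)$ for almost all $x\in W\cap g^{-1}W$.
Let $d\alpha:\h\to\h_0'$ be its derivative, and let $H_1$ be the connected subgroup corresponding to $d\alpha(\h)$.

By Fubini's theorem, $H_1$ has a non-null orbit in $D'$.
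This orbit is open, and it is all of $D'$ because $H_1$ acts by isometries.
The algebra $d\alpha(\h)$ is semisimple, so by Mostow's theorem \cite{Mo} it is stable under a Cartan involution of $\h_0'$.
By transitivity it contains the $(-1)$-eigenspace of this involution, which generates $\h_0'$.
Thus $d\alpha$ is surjective.

Choose an infinite place $v'$ of $K'$ for which $H'_{v'}$ is not compact.
The $v'$-component of $d\alpha$ is the projection onto one simple factor $B_v^0$ of $\h$, followed by an isomorphism $B_v^0\to B'^0_{v'}$ of real Lie algebras.
This isomorphism is semilinear over the centroids $K_v\cong K'_{v'}$.
By \cite[Chapter X]{Ja}, it is the restriction of an isomorphism $\psi:B_v\to B'_{v'}$, or of $-\psi$ for an anti-isomorphism $\psi$.
Accordingly, $\alpha(\gamma)=\psi(\gamma)^{\pm1}$ modulo $K'^*_{v'}$ for $\gamma$ close to $1$.
It remains to prove that $\psi(B)\subset B'$.

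The elements close to $1$ generate $\bG$, since $\bG$ is dense in the connected group $H$.
So $\psi(\Gamma)\subset K'^*_{v'}\Gamma'$, and therefore $\psi([\Gamma,\Gamma])\subset B'$.
Let $B_1$ be the $\Q$-span of $[\Gamma,\Gamma]$, which is a non-central subring of $B$.
It is invariant under conjugation by $\Gamma$, so $B_1\otimes\R$ is invariant under $H$, and $[B^0,B_1]\subset B_1$.
Thus $B_1\cap B^0$ is a non-zero ideal of the simple $\Q$-Lie algebra $B^0$, and $B_1\supset B^0$.
Since $B^0$ generates $B$ as a ring, $B_1=B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{ring} and symmetry, $\dim_\Q B=\dim_\Q B'$. Hence $\psi$ is bijective, which proves (1).

In (2), an isomorphism of rings clearly gives an isomorphism of systems.
Conversely, suppose that $\theta$ is $\R$-equivariant and that $\psi$ is an anti-isomorphism.
We show that $n=2$. This suffices, since a quaternion algebra is isomorphic to its opposite.

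The characters $x\mapsto x^{it}$ are dense in the dual of the discrete group $\Q_+^*$.
So $\theta_0$ intertwines $\beta_{\omega\circ\nu}$ and $\beta_{\omega\circ\nu'}$ for every character $\omega$ of $\Q_+^*$.
Suppose that $\omega^n=1$. Then $\omega\circ\nu$ and $\omega\circ\nu'$ are trivial on $K^*$ and $K'^*$.
We obtain a single automorphism $\beta$ of $M$ which fixes both $\A$ and $\A'$ pointwise and satisfies
\[
\beta(u_\gamma)=\omega(\nu(\gamma))u_\gamma,\qquad\beta(u'_{\gamma'})=\omega(\nu'(\gamma'))u'_{\gamma'} .
\]
The element $b=\beta(v)v^*$ commutes with $\A'vv^*$, so it is a unitary of $\A'vv^*$.
Compare the components on the two sides of the identity
\[
\beta(vu_\gamma v^*)=\omega(\nu(\gamma))\,b\,vu_\gamma v^*\,b^* .
\]
With $b_1(x)=b(\varphi(x))\,\omega(\nu(s(x)))$, we get
\[
\omega(\nu'(c(\gamma,x)))=\omega(\nu(\gamma))\,b_1(\gamma x)\overline{b_1(x)}
\]
for almost all $x\in H$.
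For $\gamma$ close to $1$ and $x\in W\cap\gamma^{-1}W$, the left hand side is $\omega(\nu(\gamma))^{-1}$ by Lemma~\ref{ring}.
As $\gamma\to1$, the function $b_1(\gamma x)\overline{b_1(x)}$ tends to $1$ in measure on $W$.
Hence the $n$-th root of unity $\omega(\nu(\gamma))^2$ equals $1$ for $\gamma$ close to $1$, and therefore for all $\gamma\in\Gamma$.

Now let $\ell$ be a rational prime which splits completely in $K$.
By Lemma~\ref{dense}, there is $\gamma\in\Gamma$ such that $\nu(\gamma)$ has $\ell$-adic valuation one.
Taking $\omega(x)=\exp(2\pi i\,v_\ell(x)/n)$, we conclude that $n=2$.
\end{proof}

An algebra whose Brauer class has order at most two is isomorphic to its opposite. This gives:

\begin{cor}\label{complete}
Let $B,B'$ be as in {\rm Theorem~\ref{main}}, and suppose that $B$ is a matrix algebra over $K$ or over a quaternion algebra.
Then $A_B$ and $A_{B'}$ are Morita equivalent if and only if $B\cong B'$.
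\end{cor}

\begin{exm}\label{examples}
Let $K$ be a totally real cubic field which is not Galois over $\Q$.
For $i=1,2,3$, let $B_i$ be the quaternion algebra which splits at the $i$-th real place and at all finite primes, and ramifies at the other two real places.
The three algebras have the same ring of finite ad\`eles, the same symmetric space and the same group $Z$.
So Proposition~\ref{prim} parametrizes their primitive ideals by the same data.
Their Shimura curves are Galois conjugate \cite{DN}.
Since $K$ has no non-trivial automorphism, the $B_i$ are pairwise non-isomorphic as rings.
By Corollary~\ref{complete}, no two of the $A_{B_i}$ are Morita equivalent.

Similarly, fix two rational primes. Consider the two division algebras over $\Q$ which ramify exactly there, with invariants $(1/5,4/5)$ and $(2/5,3/5)$.
They have the same local index at every place, but Theorem~\ref{main} separates their $C^*$-algebras.
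\end{exm}

\begin{rmk}
Two questions remain open.
If $B\not\cong B^{\op}$, we separate $A_B$ from $A_{B^{\op}}$ only with the help of the time evolution.
If $B$ is a totally definite quaternion algebra, then $M_\chi$ is a twisted group factor, and the argument of Section~\ref{cartansec} does not apply.
Such a $B$ is nevertheless distinguished from all the algebras treated above, because $A_B$ then has a non-zero unital quotient.
\end{rmk}

\begin{thebibliography}{CSLMS}
\bibitem[AS]{AS} R.~J. Archbold and J.~S. Spielberg, \emph{Topologically free actions and ideals in discrete $C^*$-dynamical systems}, Proc. Edinburgh Math. Soc. \textbf{37} (1994).
\bibitem[BC]{BC} J.-B. Bost and A. Connes, \emph{Hecke algebras, type III factors and phase transitions with spontaneous symmetry breaking in number theory}, Selecta Math. \textbf{1} (1995).
\bibitem[BIP]{BIP} R. Boutonnet, A. Ioana and J. Peterson, \emph{Properly proximal groups and their von Neumann algebras}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{54} (2021).
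\bibitem[BIS]{BIS} R. Boutonnet, A. Ioana and A. Salehi Golsefidy, \emph{Local spectral gap in simple Lie groups and applications}, Invent. Math. \textbf{208} (2017).
\bibitem[BT]{BT} C. Bruce and T. Takeishi, \emph{Constructing number field isomorphisms from $*$-isomorphisms of certain crossed product $C^*$-algebras}, Comm. Math. Phys. \textbf{405} (2024).
\bibitem[Cl]{Cl} L. Clozel, \emph{D\'emonstration de la conjecture $\tau$}, Invent. Math. \textbf{151} (2003).
\bibitem[CM]{CM} A. Connes and M. Marcolli, \emph{From physics to number theory via noncommutative geometry}, Frontiers in Number Theory, Physics, and Geometry I, Springer, 2006.
\bibitem[CLMS]{CLMS} G. Cornelissen, X. Li, M. Marcolli and H. Smit, \emph{Reconstructing global fields from dynamics in the abelianized Galois group}, Selecta Math. \textbf{25} (2019).
\bibitem[CoM]{CoM} G. Cornelissen and M. Marcolli, \emph{Quantum statistical mechanics, $L$-series and anabelian geometry}, arXiv:1009.0736.
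\bibitem[CSLMS]{CSLMS} G. Cornelissen, B. de Smit, X. Li, M. Marcolli and H. Smit, \emph{Characterization of global fields by Dirichlet $L$-series}, Res. Number Theory \textbf{5} (2019).
\bibitem[DN]{DN} K. Doi and H. Naganuma, \emph{On the algebraic curves uniformized by arithmetical automorphic functions}, Ann. of Math. \textbf{86} (1967).
\bibitem[FM]{FM} J. Feldman and C.~C. Moore, \emph{Ergodic equivalence relations, cohomology, and von Neumann algebras II}, Trans. Amer. Math. Soc. \textbf{234} (1977).
\bibitem[FN]{FN} A. Fig\`a-Talamanca and C. Nebbia, \emph{Harmonic analysis and representation theory for groups acting on homogeneous trees}, Cambridge University Press, 1991.
\bibitem[GMP]{GMP} {\L}. Grabowski, A. M\'ath\'e and O. Pikhurko, \emph{Measurable equidecompositions for group actions with an expansion property}, J. Eur. Math. Soc. \textbf{24} (2022).
\bibitem[GHW]{GHW} E. Guentner, N. Higson and S. Weinberger, \emph{The Novikov conjecture for linear groups}, Publ. Math. IH\'ES \textbf{101} (2005).
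\bibitem[HP]{HP} E. Ha and F. Paugam, \emph{Bost-Connes-Marcolli systems for Shimura varieties I}, Int. Math. Res. Pap. (2005).
\bibitem[HR]{HR} J. Hjelmborg and M. R{\o}rdam, \emph{On stability of $C^*$-algebras}, J. Funct. Anal. \textbf{155} (1998).
\bibitem[HV]{HV} C. Houdayer and S. Vaes, \emph{Type III factors with unique Cartan decomposition}, J. Math. Pures Appl. \textbf{100} (2013).
\bibitem[Io]{Io} A. Ioana, \emph{Strong ergodicity, property (T), and orbit equivalence rigidity for translation actions}, J. Reine Angew. Math. \textbf{733} (2017).
\bibitem[Ja]{Ja} N. Jacobson, \emph{Lie algebras}, Interscience, 1962.
\bibitem[KT]{KT} Y. Kubota and T. Takeishi, \emph{Reconstructing the Bost-Connes semigroup actions from $K$-theory}, Adv. Math. \textbf{366} (2020).
\bibitem[LLN]{LLN} M. Laca, N.~S. Larsen and S. Neshveyev, \emph{Phase transition in the Connes-Marcolli $GL_2$-system}, J. Noncommut. Geom. \textbf{1} (2007).
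\bibitem[LR]{LR} M. Laca and I. Raeburn, \emph{The ideal structure of the Hecke $C^*$-algebra of Bost and Connes}, Math. Ann. \textbf{318} (2000).
\bibitem[Mo]{Mo} G.~D. Mostow, \emph{Some new decomposition theorems for semi-simple groups}, Mem. Amer. Math. Soc. \textbf{14} (1955).
\bibitem[Ne]{Ne} S. Neshveyev, \emph{Von Neumann algebras arising from Bost-Connes type systems}, Int. Math. Res. Not. (2011).
\bibitem[OP]{OP} N. Ozawa and S. Popa, \emph{On a class of II$_1$ factors with at most one Cartan subalgebra}, Ann. of Math. \textbf{172} (2010).
\bibitem[PR]{PR} V. Platonov and A. Rapinchuk, \emph{Algebraic groups and number theory}, Academic Press, 1994.
\bibitem[Po1]{Po1} S. Popa, \emph{On a class of type II$_1$ factors with Betti numbers invariants}, Ann. of Math. \textbf{163} (2006).
\bibitem[Po2]{Po2} S. Popa, \emph{On the superrigidity of malleable actions with spectral gap}, J. Amer. Math. Soc. \textbf{21} (2008).
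\bibitem[Sh]{Sh} Y. Shen, \emph{The $GL_n$-Connes-Marcolli systems}, arXiv:1609.08727.
\bibitem[T1]{T1} T. Takeishi, \emph{Irreducible representations of Bost-Connes systems}, J. Noncommut. Geom. \textbf{10} (2016).
\bibitem[T2]{T2} T. Takeishi, \emph{Primitive ideals and $K$-theoretic approach to Bost-Connes systems}, Adv. Math. \textbf{302} (2016).
\bibitem[Va]{Va} S. Vaes, \emph{One-cohomology and the uniqueness of the group measure space decomposition of a II$_1$ factor}, Math. Ann. \textbf{355} (2013).
\bibitem[Zi]{Zi} R.~J. Zimmer, \emph{Ergodic theory and semisimple groups}, Birkh\"auser, 1984.
\end{thebibliography}

\end{document}
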